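\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{tikz}
\usetikzlibrary{cd}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}

\newcommand{\bF}{\mathbb{F}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calZ}{\mathcal{Z}}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Pic}{Pic}

\numberwithin{figure}{section}
\numberwithin{equation}{section}

\begin{document}

\title[Projectivity of Tyurin Degenerations in Rank 18]{Projectivity of Tyurin Degenerations of K3 Surfaces with a Rank 18 Polarisation}
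\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Doran, Prebble, and Thompson showed that eleven types of surface can occur as the central fibre of a Tyurin degeneration of K3 surfaces polarised by $H \oplus E_8 \oplus E_8$, and proved, case by case, that each occurs in a projective degeneration. We give a short uniform proof. One degeneration is a smooth double cover, the other ten are flops of it, and a count of ranks shows that all of them are projective. No singularities have to be resolved. The same count shows that every Tyurin degeneration with this polarisation is projective near its central fibre.
\end{abstract}

\maketitle

\section{Introduction}

In a Tyurin degeneration $\calX \to \Delta$, a family of K3 surfaces over a disc breaks into two rational surfaces $Y_1$ and $Y_2$, which cross along a smooth elliptic curve $D$. A $(-1)$-curve on either component can be flopped across to the other. The flop always exists as a complex manifold, but it need not be projective over $\Delta$, so one may ask which of the resulting central fibres belong to projective degenerations.

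The answer depends on the polarisation. For K3 surfaces of degree $2$ it goes back to Friedman \cite[Section 5]{Fri84}. Degree $4$ is treated by Jones \cite{Jon25}, and polarisations by the hyperbolic plane $H$ by Doran, Jones, Pichon-Pharabod, and Thompson \cite{DJPT26}. A general theory of lattice polarised Tyurin degenerations, aimed at mirror symmetry, is developed by Giovenzana and Thompson \cite{GT24}.

This paper concerns the lattice $M = H \oplus E_8 \oplus E_8$. Here Doran, Prebble, and Thompson found eleven possible types of central fibre \cite[Theorem 3.7]{DPT23}, and their main result \cite[Theorem 4.1]{DPT23} is that each type occurs in a projective $M$-polarised degeneration. Their proof is the only one that we know of. It derives a collection of singular models in weighted projective spaces, using linear systems and toric geometry, then degenerates each model and resolves the resulting threefold.
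\smallskip

We prove the same theorem by showing that projectivity is automatic. The Picard ranks of $Y_1$ and $Y_2$ add up to $20$, so the pairs of line bundles with equal degrees on $D$ form a group of rank $19$. If the classes of $M$ come from line bundles on $\calX$, then $M$ and $\calO_{\calX}(Y_2)$ already supply $18+1$ independent pairs. Every pair therefore has a multiple which extends to $\calX$, and a pair of ample bundles gives a projective embedding. The hypothesis of this argument survives a flop, so only one degeneration has to be constructed. We use the double cover
\[z^2 = \sigma^2 - t\tau^2,\]
where $\sigma$ and $\tau$ define a smooth fibre and a fibre of type $\mathrm{II}^*$ on a rational elliptic surface. This threefold is smooth as it stands, and the lattice $M$ can be read off from it. The method does not produce the normal forms of \cite{DPT23}, which are of interest in their own right.
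\smallskip

Several of the ingredients are known. The group of pairs with equal degrees is the one studied by Friedman \cite[Section 3]{Fri84}. The closest precedent for our projectivity argument is in Type III: Hulek and Liese \cite{HL19}, following Gross, Hacking, Keel, and Siebert, work with smoothings to which all line bundles on the central fibre extend, and test projectivity by looking for ample bundles with matching degrees on the double curves. With only one double curve such bundles always exist. Degenerations obtained from quadratic base changes of a rational elliptic surface are also well known, see for instance \cite{Kim17}, and the smooth fibres of ours are Inose's elliptic surfaces \cite{Ino78}. A singular model of essentially the same family appears in \cite[Section 4.1]{DPT23}. Finally, the pattern of flops relating the eleven central fibres was observed in \cite[Remark 3.8]{DPT23}. Our contribution is the observation that the count of ranks turns this pattern into a proof.
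\smallskip

Section \ref{sec:background} recalls the definition of an $M$-polarisation and proves a lemma on ample classes. Section \ref{sec:tyurin} describes the central fibres, reviews flops, and proves the projectivity criterion (Proposition \ref{prop:projective}). In Section \ref{sec:constructions} we construct the double cover and deduce the main result (Theorem \ref{thm:main}). Section \ref{sec:complete} is a supplement, on which the main result does not depend. It shows that the criterion applies to every $M$-polarised Tyurin degeneration, and recovers the fact that there are no other central fibres. No result of \cite{DPT23} is used in any proof.

\section{Background on $M$-polarised K3 surfaces}\label{sec:background}

\subsection{Lattice theory}

We take $E_8$ to be negative definite, so that $M = H \oplus E_8 \oplus E_8$ is even and unimodular of signature $(1,17)$. A \emph{root} is a class $\delta \in M$ with $\delta^2 = -2$. A \emph{chamber} is a connected component of
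\[\{x \in M \otimes \bR : x^2 > 0 \text{ and } x \cdot \delta \neq 0 \text{ for every root } \delta\}.\]
The group generated by $-1$ and the reflections in roots permutes the chambers transitively \cite[Section 8.2]{Huy16}.

As in \cite{AE23,DPT23}, we fix a \emph{very irrational} vector $h \in M \otimes \bR$. This means that $h^2 > 0$ and that $h$ lies in no proper rational subspace. In particular, $h$ lies in a chamber.

\begin{definition}
An \emph{$M$-polarisation} of a smooth K3 surface $X$ is an embedding of lattices $\iota\colon M \to \NS(X)$ which takes $h$ into the ample cone.
\end{definition}

\subsection{Ample classes}

Recall that a real class on a projective K3 surface is ample if and only if it lies in the positive cone and has positive degree on every smooth rational curve \cite[Section 8.1]{Huy16}. The next lemma lets us verify that $h$ is ample on all fibres of a family at once, including those where the Picard rank jumps.

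\begin{lemma}\label{lem:chamber}
Let $X$ be a K3 surface, let $M \subset \NS(X)$ be an embedding of lattices, and suppose that $a \in M$ is ample. Then $a$ lies in a chamber, and every class $x$ in that chamber is ample.
\end{lemma}

\begin{proof}
By Riemann-Roch every root is effective up to sign, so $a$ lies in a chamber, and this chamber is contained in the positive cone. As $M$ is unimodular, $\NS(X) = M \oplus N$, where $N$ is even and, by the Hodge index theorem, negative definite. Write the class of a smooth rational curve as $m+n$ in this decomposition. Then $m^2+n^2 = -2$ and $a \cdot m > 0$, and we must show that $x \cdot m > 0$. If $n = 0$, then $m$ is a root, so it has constant sign on the chamber. If $n \neq 0$, then $m^2 \geq 0$, so $m$ has constant sign on the whole positive cone.
\end{proof}

\section{Tyurin degenerations}\label{sec:tyurin}

\subsection{Background}

Let $\Delta$ be the unit disc, with coordinate $t$, and let $\Delta^* = \Delta \setminus \{0\}$. To \emph{shrink} $\Delta$ is to restrict to a smaller disc about $0$ and rescale $t$. As a flop need not be K\"ahler, we give a separate name to families with no K\"ahler hypothesis.

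\begin{definition}
A \emph{Tyurin family} is a proper holomorphic map $\pi\colon \calX \to \Delta$ from a complex manifold, smooth with K3 fibres $X_t$ over $\Delta^*$, whose central fibre is a reduced divisor $X_0 = Y_1+Y_2$. The $Y_i$ are required to be smooth rational surfaces, meeting transversally in an elliptic curve $D$ which is anticanonical on both. If $\calX$ is K\"ahler, then $\pi$ is a \emph{Tyurin degeneration}.

The family is \emph{projective} if it has a closed embedding into $\bP^N \times \Delta$ over $\Delta$, in which case $\calX$ is K\"ahler. It is \emph{$M$-polarised} if $R^2\pi_*\bZ|_{\Delta^*}$ contains a constant local system with fibre $M$ which gives an $M$-polarisation of every smooth fibre.
\end{definition}

We will keep track of the lattice $M$ by means of line bundles on the total space.

\begin{definition}
An \emph{$M$-marking} of a Tyurin family is a homomorphism $\lambda\colon M \to \Pic(\calX)$ such that, for all $t \neq 0$, the induced map $\lambda_t\colon M \to \NS(X_t)$ preserves intersection numbers.
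\end{definition}

No positivity is required here. The lattices $\lambda_t(M)$ form a constant local system, so an $M$-marking defines an $M$-polarisation as soon as $\lambda_t(h)$ is ample for all $t \neq 0$.

\subsection{Stable surfaces}

The following notation is that of \cite[Section 3.2]{DPT23}.

\begin{definition}\label{def:Vd}
Let $D \subset \bP^2$ be a smooth cubic and let $p \in D$ be an inflection point, with tangent line $F_0$. Set $V_0 = \bP^2$, and let $V_d$ be the blow-up of $V_{d-1}$ at $p \in D$, with exceptional curve $F_d$. At each stage we keep the names $D$ and $F_i$ for strict transforms, and the name $p$ for the corresponding point of $D$.

Let $\overline{V}_1$ be the Hirzebruch surface $\bF_2$, together with a smooth anticanonical curve $D$ and a point $p \in D$ at which $D$ is tangent to a fibre of the ruling.

A \emph{stable surface} of type $(V_d,V_{18-d})$, where $0 \leq d \leq 9$, or of type $(\overline{V}_1,V_{17})$, is formed by gluing the two named surfaces along an isomorphism of their pointed curves $(D,p)$.
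\end{definition}

There are thus eleven types of stable surface.

\subsection{Flops}

The next lemma is the classical elementary modification of type I \cite{FM83}. We recall its proof, which uses the blow-down criterion of Fujiki and Nakano \cite{FN72}: if a smooth divisor in a complex manifold is a $\bP^1$-bundle, and its normal bundle has degree $-1$ on the fibres, then it is the exceptional divisor of the blow-up of a complex manifold along the base of that bundle.

\begin{lemma}\label{lem:flop}
Let $\calX \to \Delta$ be a Tyurin family and let $e \subset Y_1$ be a $(-1)$-curve. By adjunction, $e$ meets $D$ transversally in a single point $q$. There is a Tyurin family $\calX^+ \to \Delta$, isomorphic to $\calX$ over $\Delta^*$, whose central fibre is obtained by contracting $e$ in $Y_1$ and blowing up $q$ in $Y_2$, with the same gluing along $D$. If $\calX$ has an $M$-marking, then so does $\calX^+$.
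\end{lemma}

\begin{proof}
Since $Y_1 \cdot e = -Y_2 \cdot e = -1$, the normal bundle of $e$ in $\calX$ is an extension of $\calO(-1)$ by $\calO(-1)$, which must split. So the blow-up $b\colon \calZ \to \calX$ of $e$ has exceptional divisor $Q \cong \bP^1 \times \bP^1$, with normal bundle $\calO(-1,-1)$. Let $c\colon \calZ \to \calX^+$ blow down the other ruling of $Q$, and set $e^+ = c(Q)$.

The strict transform of $Y_1$ is a copy of $Y_1$, which meets $Q$ transversally along its curve $e$, and this curve is a fibre of $c$. Its image $Y_1^+$ therefore meets $e^+$ in one point with multiplicity one. Hence $Y_1^+$ is smooth and transverse to $e^+$, and $Y_1 \to Y_1^+$ is the contraction of $e$. The strict transform of $Y_2$ is the blow-up of $Y_2$ at $q$. It meets each fibre of $Q \to e^+$ once, transversally, so $c$ embeds it in $\calX^+$. Its image contains $e^+$, and so is transverse to $Y_1^+$.

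Finally, for $\calL \in \Pic(\calX)$, the double dual of $c_*b^*\calL$ is a line bundle on the manifold $\calX^+$ which agrees with $\calL$ over $\Delta^*$. Applying this to the images of a basis of $M$ transfers an $M$-marking to $\calX^+$.
\end{proof}

\subsection{A criterion for projectivity}

We need two standard facts about ampleness. A line bundle on a complete scheme is ample if it is ample on each irreducible component \cite[Proposition 1.2.16]{Laz04}. A line bundle which is ample on one fibre of a proper holomorphic map is relatively ample over a neighbourhood of the corresponding point \cite[Proposition 1.4]{Nak87}.

\begin{proposition}\label{prop:projective}
After shrinking $\Delta$, any Tyurin family with an $M$-marking is a projective $M$-polarised Tyurin degeneration.
\end{proposition}

\begin{proof}
Let $\lambda$ be the $M$-marking. Let $\Lambda$ be the orthogonal sum $\Pic(Y_1) \oplus \Pic(Y_2)$ and let $r\colon \Pic(\calX) \to \Lambda$ be the restriction map. As $\calO_{\calX}(Y_1+Y_2)$ is trivial, we have
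\[\xi := r(\calO_{\calX}(Y_2)) = (D,-D).\]
The sublattice $\xi^{\perp}$ consists of the pairs of line bundles which have the same degree on $D$, so it contains the image of $r$. In particular,
\begin{equation}\label{eq:degrees}
K_{Y_1}^2 + K_{Y_2}^2 = \xi^2 = 0.
\end{equation}
A rational surface $Y$ has Picard rank $10-K_Y^2$. Thus the nondegenerate lattice $\Lambda$ has rank $20$, and $\xi^{\perp}$ has rank $19$.

Since $X_t$ is homologous to $Y_1+Y_2$, the map $r\lambda\colon M \to \xi^{\perp}$ preserves intersection numbers. Its image is nondegenerate of rank $18$ and orthogonal to $\xi$, so it meets $\bZ\xi$ trivially. Therefore
\begin{equation}\label{eq:index}
r\lambda(M) \oplus \bZ\xi \subset \xi^{\perp} \quad \text{has finite index.}
\end{equation}

Choose ample line bundles $A_i$ on $Y_i$. After replacing each by a positive multiple, we may assume that $A_1 \cdot D = A_2 \cdot D$. By \eqref{eq:index}, after passing to a further common multiple, we have $(A_1,A_2) = r\lambda(a) + k\xi$ for some $a \in M$ and $k \in \bZ$. The line bundle $\calL = \lambda(a) \otimes \calO_{\calX}(kY_2)$ is then ample on $Y_1$ and on $Y_2$, and hence on $X_0$. After shrinking $\Delta$, a power of $\calL$ embeds $\calX$ into $\bP^N \times \Delta$.

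In particular, $\lambda_t(a) = \calL|_{X_t}$ is ample for every $t \neq 0$. By Lemma \ref{lem:chamber}, $a$ lies in a chamber which every $\lambda_t$ maps into the ample cone. Choose an isometry $w$ of $M$ which takes $h$ into this chamber. Then $\lambda \circ w$ defines an $M$-polarisation.
\end{proof}

\section{Constructions}\label{sec:constructions}

We can now prove the main result of \cite{DPT23}, with a prescribed double curve.

\begin{theorem}\label{thm:main}
Let $(D,p)$ be any elliptic curve. For each of the eleven types in Definition \ref{def:Vd}, there is a projective $M$-polarised Tyurin degeneration whose central fibre is a stable surface of that type with double curve $(D,p)$. The eleven degenerations may be chosen to be isomorphic over $\Delta^*$.
\end{theorem}

By Proposition \ref{prop:projective}, it is enough to find $M$-marked Tyurin families with these central fibres, all isomorphic over $\Delta^*$. We construct one directly and obtain the others by the flops shown in Figure \ref{fig:flops}.

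\begin{figure}[ht]
\begin{tikzcd}[column sep=1.6em]
(V_9,V_9) \arrow[r,"F_9"] & (V_8,V_{10}) \arrow[r,"F_8"] & \cdots \arrow[r,"F_3"] & (V_2,V_{16}) \arrow[r,"F_2"] \arrow[d,"F_0"] & (V_1,V_{17}) \arrow[r,"F_1"] & (V_0,V_{18}) \\
& & & (\overline{V}_1,V_{17}) & &
\end{tikzcd}
\caption{The eleven central fibres. Each arrow is the flop of the indicated curve on the first component.}
\label{fig:flops}
\end{figure}

\subsection{Central fibre $(V_9,V_9)$}

Embed $D$ in $\bP^2$ by $|3p|$ and let $R = V_9$. On $R$ the curves $F_1,\ldots,F_9$ form a chain, to which $F_0$ is attached at $F_3$. The curves $F_0,\ldots,F_8$ are $(-2)$-curves disjoint from $D$, and $F_0,\ldots,F_7$ span a copy of $E_8$. The cubic and its inflectional tangent pull back to
\[D + \sum_{i=1}^9 iF_i \qquad \text{and} \qquad F_0+F_1+2F_2+3(F_3+\cdots+F_9).\]
The first of these is linearly equivalent to three times the second, so
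\[-K_R \sim D \sim G := 3F_0+2F_1+4F_2+6F_3+5F_4+4F_5+3F_6+2F_7+F_8.\]
Let $\sigma$ and $\tau$ be sections of $-K_R$ with divisors $D$ and $G$. They have no common zero, so $g = \sigma/\tau$ is a morphism $R \to \bP^1$, whose fibre over $0$ is the smooth curve $D$. After rescaling $\sigma$, we may assume that $g$ is smooth over the unit disc. Define $\calX$ to be the double cover
\[\calX := \{z^2 = \sigma^2 - t\tau^2\} \longrightarrow R \times \Delta,\]
where $z$ is the tautological section on the total space of $-K_R$.

We first check that this is a Tyurin family. The branch divisor is the graph $\{t = g^2\}$, which is smooth, so $\calX$ is smooth. For $t \neq 0$, the surface $X_t$ is branched over the two smooth fibres $\{g = \pm\sqrt{t}\}$. It is therefore smooth, with trivial canonical bundle and $h^1(\calO_{X_t}) = h^1(\calO_R) + h^1(K_R) = 0$, so it is a K3 surface. The central fibre consists of the two copies $\{z = \pm\sigma\}$ of $R$, which cross transversally along $D$. It is a stable surface of type $(V_9,V_9)$.

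Next we find an $M$-marking. Where $\tau = 0$ the cover splits into two disjoint sheets $z = \pm\sigma$. So for $0 \leq i \leq 8$ the divisor $F_i \times \Delta$ has two lifts $F_i^+$ and $F_i^-$. Let $G^+$ be the lift of $G \times \Delta$ to the first sheet and let $S$ be the pull-back of $F_9 \times \Delta$. On any smooth fibre, the projection formula gives
\[(G^+)^2 = G^2 = 0, \qquad G^+ \cdot S = G \cdot F_9 = 1, \qquad S^2 = 2F_9^2 = -2.\]
For $i \leq 7$ both $G^+$ and $S$ are orthogonal to $F_i^{\pm}$, because $G \cdot F_i = D \cdot F_i = 0$ and $F_9 \cdot F_i = 0$. The three sets of divisors
\[\{G^+,\ G^+ + S\}, \qquad \{F_0^+,\ldots,F_7^+\}, \qquad \{F_0^-,\ldots,F_7^-\}\]
on $\calX$ thus restrict to bases of mutually orthogonal lattices $H$, $E_8$, and $E_8$ on every smooth fibre. They define an $M$-marking.

\subsection{The remaining central fibres}\label{sec:remaining}

Suppose that we have an $M$-marked Tyurin family with central fibre $(V_d,V_{18-d})$, where $1 \leq d \leq 9$. The $(-1)$-curve $F_d \subset V_d$ meets $D$ at $p$. Contracting it gives $V_{d-1}$, whilst blowing up $V_{18-d}$ at $p$ gives $V_{19-d}$. By Lemma \ref{lem:flop} there is an $M$-marked Tyurin family with central fibre $(V_{d-1},V_{19-d})$. Starting from $d=9$, we obtain ten of the eleven types.

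For the last type, flop the curve $F_0 \subset V_2$ in $(V_2,V_{16})$. It is a $(-1)$-curve which is disjoint from the $(-2)$-curve $F_1$, and the curves $F_0$, $F_2$, and $D$ meet pairwise transversally at $p$. Contracting $F_0$ gives a rational surface of Picard rank $2$ containing a $(-2)$-curve, which must be $\bF_2$. The image of $F_2$ is a smooth rational curve of square $0$, hence a fibre of the ruling, and it is tangent to $D$ at $p$. The new central fibre is therefore $(\overline{V}_1,V_{17})$. This completes the proof of Theorem \ref{thm:main}. \qed

\begin{remark}
A stable surface is determined by its type and by $(D,p)$, so Theorem \ref{thm:main} realises every stable surface. Indeed, an isomorphism of pointed elliptic curves preserves $|3p|$, so it extends to $\bP^2$ and then to each $V_d$. The same follows for $\overline{V}_1$, because every $\overline{V}_1$ is a contraction of a $V_2$ as in Section \ref{sec:remaining}. To see this, blow up $p$, then contract the tangent fibre and the negative section in turn. The result is $\bP^2$, and the exceptional curve becomes a line meeting $D$ only at $p$.
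\end{remark}

\section{Completeness of the list}\label{sec:complete}

Proposition \ref{prop:projective} is not limited to the examples above. The first assertion of the following theorem strengthens \cite[Theorem 4.1]{DPT23}. The second is the classification of central fibres from \cite[Theorem 3.7]{DPT23}. Our proof of it uses \eqref{eq:index} in place of limiting Hodge structures, and its final paragraph follows the argument given there.

\begin{theorem}
Every $M$-polarised Tyurin degeneration $\pi\colon \calX \to \Delta$ is projective after shrinking $\Delta$. Up to the order of its components, the central fibre is a stable surface of one of the eleven types.
\end{theorem}

\begin{proof}
For the first assertion it suffices to construct an $M$-marking. Let $\calX^* = \calX \setminus X_0$. A class $m \in M \subset H^2(X_t,\bZ)$ is invariant under monodromy, so it lifts to $H^2(\calX^*,\bZ)$ by the Wang sequence. The obstruction to extending this lift over $\calX$ lies in $H^3(\calX,\calX^*;\bZ) \cong H_3(X_0,\bZ)$. This group vanishes by the Mayer-Vietoris sequence, since $H_3(Y_i,\bZ) = 0$ and $H_2(D,\bZ) \to H_2(Y_1,\bZ)$ is injective. So $m$ is the restriction of a class $\alpha \in H^2(\calX,\bZ)$.

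The exact sequence $0 \to \calO_{X_0} \to \calO_{Y_1} \oplus \calO_{Y_2} \to \calO_D \to 0$ gives $h^2(\calO_{X_0}) = 1$. By Grauert's base change theorem, $R^2\pi_*\calO_{\calX}$ is then a line bundle with fibres $H^2(X_t,\calO_{X_t})$. The image of $\alpha$ in $H^2(\calX,\calO_{\calX}) = H^0(\Delta,R^2\pi_*\calO_{\calX})$ vanishes at every $t \neq 0$, so it is zero. By the exponential sequence, $\alpha$ is the class of a line bundle. Doing this for a basis of $M$ gives an $M$-marking $\lambda$.

We now use the notation from the proof of Proposition \ref{prop:projective}. By \eqref{eq:degrees} we may assume that $K_{Y_2}^2 \leq 0$, so that $Y_2$ contains a $(-1)$-curve $e$. Let $p = e \cap D$. The class $\xi$ is primitive, as $\xi \cdot (0,e) = -1$, and $r\lambda(M)$ is an orthogonal summand of $\xi^{\perp}$, as it is unimodular. The inclusion \eqref{eq:index} is therefore an equality. So every pair in $\xi^{\perp}$ comes from a line bundle on $\calX$, and its two entries have isomorphic restrictions to $D$. Let $L$ be a line bundle on $Y_1$ or $Y_2$, of degree $k$ on $D$. Using the pair $(L,ke)$ or $(0,L-ke)$ respectively, we find that
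\begin{equation}\label{eq:restriction}
L|_D \cong \calO_D(kp).
\end{equation}

Let $Y$ be either component. By adjunction, a smooth rational curve $\Gamma \subset Y$ has $\Gamma^2 = D \cdot \Gamma - 2$, and the same holds after contracting $(-1)$-curves. So $Y$ is obtained from $\bP^2$, $\bF_0$, or $\bF_2$ by successively blowing up points of $D$. The blow-up of $\bF_0$ or $\bF_2$ at a point of $D$ is also a blow-up of $\bP^2$, since $D$ misses the $(-2)$-curve of $\bF_2$. Thus $Y$ is an iterated blow-up of $\bP^2$, or is $\bF_0$ or $\bF_2$. In the first case, applying \eqref{eq:restriction} to the total transforms of a line and of the exceptional curves shows that $p$ is an inflection point and that every blow-up is centred at $p$, so $Y$ is some $V_d$. In the other cases, \eqref{eq:restriction} shows that the fibre through $p$ of any ruling is tangent to $D$. This is impossible for the two transverse rulings of $\bF_0$, and for $\bF_2$ it gives $Y = \overline{V}_1$. As $K_{V_d}^2 = 9-d$ and $K_{\overline{V}_1}^2 = 8$, Equation \eqref{eq:degrees} leaves exactly the eleven types.
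\end{proof}

\begin{thebibliography}{DJPT26}

\bibitem[AE23]{AE23}
V.~Alexeev and P.~Engel, \emph{Compact moduli of K3 surfaces}, Ann. of Math. (2) \textbf{198} (2023), 727--789.

\bibitem[DJPT26]{DJPT26}
C.~F. Doran, J.~M. Jones, E.~Pichon-Pharabod, and A.~Thompson, \emph{Computational tools for families of elliptic surfaces: N\'eron-Severi and mirror symmetry}, 2026, arXiv:2611.41585.

\bibitem[DPT23]{DPT23}
C.~F. Doran, J.~Prebble, and A.~Thompson, \emph{Normal forms and Tyurin degenerations of K3 surfaces polarised by a rank 18 lattice}, 2023, arXiv:2311.10394.

\bibitem[FM83]{FM83}
R.~Friedman and D.~R. Morrison, \emph{The birational geometry of degenerations: an overview}, The birational geometry of degenerations, Progr. Math., vol.~29, Birkh\"auser, 1983, pp.~1--32.

\bibitem[FN72]{FN72}
A.~Fujiki and S.~Nakano, \emph{Supplement to ``On the inverse of monoidal transformation''}, Publ. Res. Inst. Math. Sci. \textbf{7} (1971/72), 637--644.

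\bibitem[Fri84]{Fri84}
R.~Friedman, \emph{A new proof of the global Torelli theorem for K3 surfaces}, Ann. of Math. (2) \textbf{120} (1984), 237--269.

\bibitem[GT24]{GT24}
L.~Giovenzana and A.~Thompson, \emph{Degenerations and fibrations of K3 surfaces: lattice polarisations and mirror symmetry}, 2024, arXiv:2405.12009.

\bibitem[HL19]{HL19}
K.~Hulek and C.~Liese, \emph{The Mori fan of the Dolgachev-Nikulin-Voisin family in genus $2$}, 2019, arXiv:1911.06862.

\bibitem[Huy16]{Huy16}
D.~Huybrechts, \emph{Lectures on K3 surfaces}, Cambridge Stud. Adv. Math., vol.~158, Cambridge University Press, 2016.

\bibitem[Ino78]{Ino78}
H.~Inose, \emph{Defining equations of singular K3 surfaces and a notion of isogeny}, Proceedings of the International Symposium on Algebraic Geometry (Kyoto, 1977), Kinokuniya, 1978, pp.~495--502.

\bibitem[Jon25]{Jon25}
J.~M. Jones, \emph{Type II degenerations of K3 surfaces of degree 4}, 2025, arXiv:2502.04301.

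\bibitem[Kim17]{Kim17}
Y.~Kimura, \emph{Structure of stable degeneration of K3 surfaces into pairs of rational elliptic surfaces}, 2017, arXiv:1710.04984.

\bibitem[Laz04]{Laz04}
R.~Lazarsfeld, \emph{Positivity in algebraic geometry I}, Ergeb. Math. Grenzgeb. (3), vol.~48, Springer, 2004.

\bibitem[Nak87]{Nak87}
N.~Nakayama, \emph{The lower semi-continuity of the plurigenera of complex varieties}, Algebraic geometry (Sendai, 1985), Adv. Stud. Pure Math., vol.~10, North-Holland, 1987, pp.~551--590.

\end{thebibliography}

\end{document}
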